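\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Da}{\Lambda^\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title[Optimal convergence rates for dislocation densities]
{Nonlinear diffusion of dislocation density:\\
optimal convergence rates and annihilation in finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the optimal rate of convergence to the self-similar solution of
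$u_t=-|u_x|\Da u$, for all $\alpha\in(0,2)$ and all uniformly continuous data
with limits $0$ and $1$, monotone or not. Compactly supported perturbations of
the Heaviside function become monotone in finite time, and then approach a
self-similar solution shifted in space and time at the sharp rate
$t^{-1-\alpha/2}$.
\end{abstract}

\keywords{Nonlocal porous medium equation, viscosity solutions, self-similar
solutions, convergence rates, two-point maximum principle}
\subjclass[2020]{35B40, 35R11, 35D40, 35R35}
\maketitle

\section{Introduction}

This paper concerns the large time behaviour in the Cauchy problem
\begin{align}
&u_t=-|u_x|\,\Da u\quad\mbox{on}\quad\R\times(0,+\infty),\label{eq}\\
&u(\cdot,0)=u_0\in BUC(\R).\label{ini}
\end{align}
Here $\alpha\in(0,2)$, $BUC(\R)$ is the space of bounded uniformly continuous
functions, and the operator $\Da$, with symbol $|\xi|^\alpha$, is given by
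\[
\Da f(x)={\rm p.v.}\int_\R(f(x)-f(z))K(x-z)\dd z,\qquad
K(z)=c_\alpha|z|^{-1-\alpha}.
\]
The derivative $u_x$ is a signed density of dislocations. Those of equal sign
repel each other, while those of opposite sign attract and annihilate. When
$u_x\ge0$, it solves the porous medium equation with fractional pressure.

Throughout, $\beta=1/(1+\alpha)$, $\gamma=\alpha/2$, and $H$ is the Heaviside
function. Biler, Karch and Monneau \cite{BKM} showed that the solution issued
from $H$ is $U(x,t)=\Phi(x/t^\beta)$, where $\Phi$ rises from $0$ to $1$ on an
interval $J=[-y_\alpha,y_\alpha]$ and
\begin{equation}\label{Phi}
\Phi'(y)=k_\alpha(y_\alpha^2-y^2)_+^{\gamma}\quad\mbox{on }\R,\qquad
\Da\Phi(y)=\beta y\quad\mbox{on }J.
\end{equation}
Their stability theorem \cite[Th.~1.5]{BKM} states that
$u(\lambda x,\lambda^{1+\alpha}t)\to U(x,t)$ as $\lambda\to+\infty$, locally
uniformly away from $(0,0)$, whenever
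\begin{equation}\label{lim}
u_0(-\infty)=0,\qquad u_0(+\infty)=1.
\end{equation}
It gives no rate. Convergence of nonnegative densities in any dimension, also
without a rate, is due to Caffarelli and V\'azquez \cite{CV}.

Rates were obtained by Carrillo, Ferreira and Precioso \cite{CFP} for $\alpha=1$,
and by Carrillo, Huang, Santos and V\'azquez \cite{CHSV} for general $\alpha$.
These works use displacement convexity, so they concern nonnegative densities
with finite second moment. In the variable $x/t^\beta$, they give the rate
$t^{-\beta}$ in the quadratic Wasserstein distance, which is the error produced
by a translation. For $\alpha=1$ and $u_x\ge0$, the density is moreover a free
convolution with the semicircle law, and complex analysis applies \cite{Bi}. We
know of no earlier rate for signed densities, and of no rate faster than
$t^{-\beta}$ for $\alpha\ne1$.

\subsection{Main results}

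For $u_0$ satisfying \eqref{lim}, we put
\[
\delta(r)=\sup_{|x|\ge r}|u_0(x)-H(x)|\quad(r>0),\qquad M=\sup_{r>0}\delta(r).
\]
The function $\delta$ is nonincreasing and tends to $0$. Our first theorem has
exactly the hypotheses of \cite[Th.~1.5]{BKM}.

\begin{theorem}[Rate of convergence]\label{th:rate}
Let $\alpha\in(0,2)$ and let $u_0\in BUC(\R)$ satisfy \eqref{lim}. There is
$C=C(\alpha,M)$ such that, for all $t>0$ and with $R=t^\beta$,
\begin{align}
\|u(\cdot,t)-U(\cdot,t)\|_\infty&\le\frac CR\int_0^R\delta(r)\dd r,\label{r1}\\
\inf_{a\in\R}\|u(\cdot,t)-U(\cdot-a,t)\|_\infty
&\le\frac Ct\int_0^Rr^\alpha\delta(r)\dd r.\label{r2}
\end{align}
If $\delta$ is integrable, there is $x_*\in\R$, independent of $t$, such that
\begin{equation}\label{r3}
\|u(\cdot,t)-U(\cdot-x_*,t)\|_\infty
\le\frac CR\int_0^\infty\min\{1,(r/R)^\alpha\}\,\delta(r)\dd r.
\end{equation}
If in addition $u_0$ is nondecreasing, then $x_*=\int_\R(H-u_0)\dd x$.
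\end{theorem}

The bounds \eqref{r1} and \eqref{r2} are attained for every tail and at every
time.

\begin{theorem}[Optimality]\label{th:opt}
Let $u_0\in BUC(\R)$ be nondecreasing and satisfy \eqref{lim}. If $u_0(0)=1$,
then the reverse of \eqref{r1} holds for all $t>0$, with a constant
$c(\alpha)>0$ in place of $C$. If $u_0(0)=1/2$, the same is true of \eqref{r2}.
\end{theorem}

\begin{remark}
The condition $u_0(0)=1/2$ only fixes the origin. Hence \eqref{r2} gives the
exact order of the error for \emph{every} nondecreasing datum. This error is
never $o(1/t)$, and it is $O(1/t)$ if and only if $\dd u_0$ has a finite moment
of order $1+\alpha$. For any datum with $\delta(r)=O(r^{-k})$, the rates in
\eqref{r1} and \eqref{r2} are $t^{-\beta\min\{k,1\}}$ and
$t^{-\min\{k\beta,1\}}$, with a factor $\log t$ when $k=1$ and $k=1+\alpha$,
respectively.
\end{remark}

Much more is true when the initial density has compact support. No sign
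condition or regularity is required of it.

\begin{theorem}[Annihilation in finite time and fine asymptotics]\label{th:fine}
Let $u_0\in BUC(\R)$ equal $H$ for $|x|\ge A$. There are $T,C$, depending only
on $\alpha$ and $M$, and numbers $|x_*|\le CA$, $|t_*|\le CA^{1+\alpha}$, such
that the following holds for $t\ge TA^{1+\alpha}$, with
$\omega=(A^{1+\alpha}/t)^{1+\alpha/2}$.

The function $u(\cdot,t)$ is nondecreasing, and $u(X(y,t),t)=\Phi(y)$ on $J$ for
an increasing function $X(\cdot,t)$ satisfying
\begin{equation}\label{f1}
\|X(y,t)-x_*-(t+t_*)^\beta y\|_{W^{1,\infty}(J)}\le Ct^\beta\omega.
\end{equation}
For $V(x,t)=U(x-x_*,t+t_*)$, we have at time $t$
\begin{equation}\label{f2}
\|u-V\|_\infty+\|u_x-V_x\|_1\le C\omega,\qquad
\|u_x-V_x\|_\infty\le Ct^{-\beta}\omega^{\alpha/2}.
\end{equation}

The exponent $1+\alpha/2$ is optimal: for some datum of this kind and all large
$t$,
\begin{equation}\label{f3}
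\inf_{a\in\R,\ s>0}\|u(\cdot,t)-U(\cdot-a,s)\|_\infty\ge c\,t^{-1-\alpha/2},
\qquad c>0.
\end{equation}
\end{theorem}

\begin{remark}
Thus all negative dislocations disappear in finite time. Afterwards the support
of $u_x$ is an interval, whose endpoints are located by \eqref{f1} at
$y=\pm y_\alpha$. For the classical porous medium equation, the corresponding
results are those of V\'azquez \cite{Va} and Angenent \cite{An} on fine
asymptotics, and of Kamin and V\'azquez \cite{KV} on sign-changing solutions.
\end{remark}

The proofs also show that no solution is steeper than the self-similar one.

\begin{theorem}[Sharp gradient estimate]\label{th:grad}
Let $u_0\in BUC(\R)$ and $m=\sup u_0-\inf u_0>0$. For $t>0$, the function
$\Phi^{-1}\big((u(\cdot,t)-\inf u_0)/m\big)$, with values in $J$, is Lipschitz
with constant $(mt)^{-\beta}$. In particular,
\[
\|u_x(\cdot,t)\|_\infty\le\Phi'(0)\,m^{\alpha\beta}\,t^{-\beta}.
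\]
\end{theorem}

The data $mU(\cdot,\tau)$, $\tau\to0$, show that the constant is the best
possible. Decay of $u_x$ in terms of $\|u_{0,x}\|_1$ was proved in
\cite[Th.~1.6]{BKM} and \cite{BIK}. For $\alpha=1$ and monotone data, see
\cite{Bi,BLL}. Here only the oscillation of $u_0$ enters.

\begin{corollary}[Convergence of nonnegative densities]\label{cor}
Let $u_0\in BUC(\R)$ be nondecreasing and satisfy \eqref{lim}, with
$\delta(r)=O(r^{-k})$. If $k>1$, then $\|u_x-U_x\|_1=O(t^{-\beta})$. If
$k>1+\alpha$, then $\|u_x(\cdot,t)-U_x(\cdot-x_*,t)\|_1=O(1/t)$.
\end{corollary}

Both rates are optimal, by Theorem \ref{th:opt}. We do not obtain $L^1$ rates
for densities that both change sign and have unbounded support. Data with equal
limits at $\pm\infty$ are not treated.

\subsection{Organization of the paper}

Section \ref{s2} contains two barrier lemmas. Section \ref{s3} contains the main
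tool, a maximum principle for pairs of points, and the proof of Theorem
\ref{th:grad}. Two-point arguments go back, for nonlocal equations, to
\cite{KNV}. Their use with a one-dimensional model solution follows
\cite{AC,AX}, and the idea of a modulus of continuity whose jump at the origin
closes in finite time comes from \cite{Ki}. A related monotonicity of gaps is
known for Dyson's model \cite{Ts}. Section \ref{s4} proves annihilation in
finite time, and Section \ref{s5} derives an equation for the level sets.
Theorems \ref{th:rate} and \ref{th:opt} are proved in Section \ref{s6}, and
Theorem \ref{th:fine} and Corollary \ref{cor} in Section \ref{s7}.

\section{Viscosity solutions and barriers}\label{s2}

Solutions are viscosity solutions in the sense of \cite[Def.~3.1]{BKM}. Test
functions are bounded, of class $C^2$, and touch $u$ on a strip
$\R\times(t-\tau,t+\tau)$. We use the following facts, numbered as in the arXiv
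version of \cite{BKM}.

\smallskip
(A) Problem \eqref{eq}--\eqref{ini} has a unique bounded continuous solution.
Bounded sub- and supersolutions that are ordered with respect to a $BUC$ datum
stay ordered, on any time interval. Locally uniform limits of uniformly bounded
solutions are solutions \cite[Ths.~3.3, 3.4, 3.7]{BKM}. Hence the evolution is
an $L^\infty$ contraction and preserves monotonicity and moduli of continuity in
$x$. The barriers $\psi(x)\pm Ct$, $\psi$ smooth, give a modulus of continuity
in $t$ depending only on the bound and the modulus of $u_0$.

(B) The equation is invariant under translations and under $x\mapsto-x$,
$u\mapsto b-u$, and $u\mapsto mu(\lambda x,m\lambda^{1+\alpha}t)$ with
$m,\lambda>0$.

(C) If $u_0\le b+mH(\cdot-a)$ with $m>0$, then $u\le b+mU(x-a,mt)$, and likewise
for lower bounds and decreasing steps. (Compare with
$b+mU(x-a+y_\alpha\tau^\beta,mt+\tau)$ and let $\tau\to0$.) So, if $u_0=H$ for
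$|x|\ge A$ and $|u_0-H|\le M$, then
\begin{equation}\label{speed}
u(x,t)=H(x)\quad\mbox{for}\quad|x|\ge A+y_\alpha((1+M)t)^\beta.
\end{equation}

(D) If $u_0\le m$, and $u_0\le0$ for $|x|\ge A$, then
$u\le C(\alpha,A,m)\,t^{-\kappa}$ with $\kappa=\kappa(\alpha)>0$
\cite[Th.~5.1]{BKM}.

\smallskip
We also note that, by \eqref{Phi},
\begin{equation}\label{nondeg}
\Phi(y+r)-\Phi(y-r)\ge c\,r^{1+\gamma}\quad\mbox{for }y\in J,\ 0<r\le6y_\alpha+1.
\end{equation}
Constants $c,C>0$ depend only on $\alpha$, and on $M$ when $M$ occurs in the
statement being proved.

\begin{lemma}[Short time barrier]\label{lem:loc}
Let $u$ be a solution, $t_0\ge0$, and $V(x)=\Phi((x-a)/L)$ with $L>0$. Assume
that $u(\cdot,t_0)\le V$ near $\bar x$ and that
\[
b<\Da V(\bar x)+\int_\R(V(z)-u(z,t_0))K(z-\bar x)\dd z,
\]
where the integral may be infinite. Then $u(x,t_0+s)\le V(x-bs)$ for $x$ near
$\bar x$ and small $s\ge0$. The same holds with the three inequalities between
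$u$, $V$ and $b$ reversed.
\end{lemma}

\begin{proof}
By (B), it suffices to prove the first statement. Approximate $u(\cdot,t_0)-V$
uniformly from above by smooth functions and cut off near $\bar x$. This gives a
smooth $\theta$, bounded with its derivatives and vanishing near $\bar x$, such
that $\varphi=V+\theta$ satisfies $\varphi\ge u(\cdot,t_0)$ and
$\Da\varphi(\bar x)>b$. Since $\varphi\in C^{1,\gamma}$ and $1+\gamma>\alpha$,
the function $\Da\varphi$ is bounded and continuous. Fix $\rho,\kappa>0$ such
that $\theta=0$ and $\Da\varphi\ge b+\kappa$ for $|x-\bar x|\le4\rho$.

Let $\varphi_\mu$ be a mollification of $\varphi$ at scale $\mu<\rho$. Let
$\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\rho]$ and to $1$
on $[2\rho,\infty)$. With $N=\|\Da\varphi\|_\infty+\kappa$, set
\[
W(x,s)=\varphi_\mu(x-bs)+\eta\,\chi(|x-\bar x|+Ns),\qquad0\le s\le s_0.
\]
Choose $\eta>0$ so that $\Da$ of the last term is at most $\kappa$ in absolute
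value when $Ns\le\rho/2$. Then choose $s_0>0$ so that $Ns_0\le\rho/2$,
$|b|s_0\le\rho$, and $u(x,t_0+s)\le\varphi(x-bs)+\eta$ for all $x$ and
$s\le s_0$. These choices do not depend on $\mu$. For $|x-\bar x|\le2\rho$ we
have $\varphi_\mu'(x-bs)\ge0$, $\Da W\ge b$ and $|\Da W|\le N$, so that
\[
W_s+|W_x|\Da W\ge\varphi_\mu'\,(\Da W-b)+\eta\chi'\,(N-|\Da W|)\ge0.
\]
For $s=0$, and for $|x-\bar x|\ge2\rho$, we have
$u(x,t_0+s)-W\le\|\varphi-\varphi_\mu\|_\infty$. If
$u(x,t_0+s)-W-\nu/(s_0-s)$, with $\nu>0$, exceeded this bound, it would attain
its maximum where $|x-\bar x|<2\rho$ and $0<s<s_0$. This contradicts the
subsolution inequality. Now let $\nu,\mu\to0$ and restrict to
$|x-\bar x|\le\rho/2$.
\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
Let $u,v$ be solutions, let $a$ be smooth on $[t_0,t_1]$, and put
$\tilde v(x,t)=v(x+a(t),t)$. Assume that
\[
|a'(t)|\le\int_\R(\tilde v-u)_+(z,t)\,K(z-x)\dd z
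\]
whenever $\tilde v(\cdot,t)$ is not constant near $x$. If $u\le\tilde v$ at time
$t_0$, then $u\le\tilde v$ on $[t_0,t_1]$.
\end{lemma}

\begin{proof}
By comparison, it is enough to show that $W=\min\{u,\tilde v\}$ is a
supersolution. Let $\phi$ touch $W$ from below at $(x,t)$. If $W=u$ there, then
$\phi$ touches $u$ and we are done. Otherwise $\tilde v<u$ near $(x,t)$, and
$\phi+\theta$ touches $\tilde v$ from below for every smooth compactly supported
$\theta$ with $0\le\theta\le(\tilde v-u)_+$. Write the supersolution inequality
for $v$ and take the supremum over $\theta$. At $(x,t)$ this gives
\[
\phi_t+|\phi_x|\Da\phi\ge
|\phi_x|\Big(\int_\R(\tilde v-u)_+K(z-x)\dd z-|a'|\Big).
\]
The right-hand side is nonnegative, because $\phi_x=0$ if $\tilde v(\cdot,t)$ is
constant near $x$.
\end{proof}

\section{Two-point estimate and proof of Theorem \ref{th:grad}}\label{s3}

\begin{definition}
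A \emph{front} is a continuous function $f:\R\to[0,1]$ that equals $H$ outside a
bounded set. Put $w=\Phi^{-1}(f)$, with values in $J$. For $\sigma=\pm1$,
$\eps\ge0$ and $\ell>0$, the front $f$ belongs to $P_\sigma(\eps,\ell)$ if
\begin{equation}\label{P}
\ell^{-\beta}(x_2-x_1)-(w(x_2)-w(x_1))\le\eps
\end{equation}
for all $x_1,x_2$ with $\sigma(x_2-x_1)\ge0$, $f(x_1)>0$ and $f(x_2)<1$.
\end{definition}

Up to the defect $\eps$, the class $P_+$ bounds the slope of $w$ from below and
$P_-$ bounds it from above. By (A) and \eqref{speed}, a solution that is a front
remains one.

\begin{proposition}[Two-point maximum principle]\label{pr:two}
There is $c_0=c_0(\alpha)>0$ with the following property. Let $\eps,\ell$ be
positive $C^1$ functions on $[t_0,t_1)$ such that $\eps\le2y_\alpha$ and
\begin{equation}\label{ode}
\ell\eps'+\beta\eps+\beta\sigma(\ell'-1)\,d+c_0\,\eps\,(d+\eps)^{-\gamma}>0
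\quad\mbox{for all }d>0.
\end{equation}
If a solution satisfies $u(\cdot,t)\in P_\sigma(\eps(t),\ell(t))$ at $t=t_0$,
then it does so on $[t_0,t_1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: A limiting pair.}
The set of times at which the property holds is closed. If the claim is false,
the property holds at some $\bar t<t_1$ and fails at times $\bar t+s_n$,
$s_n\downarrow0$, for pairs $(x_1^n,x_2^n)$. Write $L=\ell^\beta$. An index $n$
refers to the time $\bar t+s_n$, and other quantities are taken at $\bar t$.

By \eqref{speed}, $x_1^n$ is bounded below and $x_2^n$ is bounded above. Failure
of \eqref{P} gives $x_2^n-x_1^n\ge-2y_\alpha L_n$. So along a subsequence
$x_i^n\to x_i$, and $w_i^n=w(x_i^n,\bar t+s_n)\to w_i=w(x_i,\bar t)$. In the
limit,
\begin{equation}\label{contact}
(x_2-Lw_2)-(x_1-Lw_1)\ge L\eps>0.
\end{equation}
Hence $x_1\ne x_2$, and $d=\sigma(x_2-x_1)/L$ is positive.

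\step{Step 2: Two barriers.}
The midpoint of $x_1$ and $x_2$ divides $\R$ into half-lines $D_1\ni x_1$ and
$D_2\ni x_2$. By \eqref{P} at time $\bar t$, there is $a\in\R$ such that
\[
z-Lw(z)\ge a\ \mbox{ on }D_1\cap\{u>0\},\qquad
z-Lw(z)\le a+L\eps\ \mbox{ on }D_2\cap\{u<1\}.
\]
Put $V_1=\Phi((\cdot-a)/L)$ and $V_2=V_1(\cdot-L\eps)$. Then $u\le V_1$ on $D_1$
and $u\ge V_2$ on $D_2$. With $K_i(z)=K(z-x_i)$, define
\[
B_i=\Da V_i(x_i)+\int_\R(V_i-u)K_i\dd z.
\]
Let $b_1<B_1$ and $b_2>B_2$. Apply Lemma \ref{lem:loc}, and recall that $u>0$ at
$(x_1^n,\bar t+s_n)$ and $u<1$ at $(x_2^n,\bar t+s_n)$. For large $n$ we get
\begin{equation}\label{move}
x_1^n-Lw_1^n\ge a+b_1s_n,\qquad x_2^n-Lw_2^n\le a+L\eps+b_2s_n.
\end{equation}
Together with \eqref{contact}, this yields in the limit $x_1=a+Lw_1$ and
$x_2=a+L\eps+Lw_2$. Therefore $w_2-w_1=\sigma d-\eps$ and $d\le4y_\alpha$, and
$\Da V_i(x_i)=\beta L^{-\alpha}w_i$ by \eqref{Phi}.

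Subtract the inequalities \eqref{move} and use
$w_2^n-w_1^n<(x_2^n-x_1^n)/L_n-\eps_n$. This gives
\[
(x_2^n-x_1^n)(1-L/L_n)+L(\eps_n-\eps)<(b_2-b_1)s_n.
\]
Dividing by $s_n$ and letting $n\to\infty$, then $b_i\to B_i$, we obtain
\begin{equation}\label{vel}
\sigma dL'+L\eps'\le B_2-B_1.
\end{equation}

\step{Step 3: The nonlocal gain.}
On $D_1$ we have $K_1\ge K_2$ and $V_1\ge u$. On $D_2$ we have $K_2\ge K_1$ and
$u\ge V_2$. So on the whole line
\[
(V_1-u)K_1+(u-V_2)K_2\ge(V_1-V_2)\min\{K_1,K_2\}\ge0.
\]
Let $I$ be the integral of the middle expression, so that
$B_2-B_1\le\beta L^{-\alpha}(\sigma d-\eps)-I$. Put $r=d+\eps\le6y_\alpha$ and
$z=a+Ly$, and keep only $|y-w_1|\le2r$. By \eqref{nondeg},
\begin{align*}
L^\alpha I&\ge K(3r)\int_{w_1-2r}^{w_1+2r}(\Phi(y)-\Phi(y-\eps))\dd y\\
&\ge K(3r)\,\eps\,(\Phi(w_1+r)-\Phi(w_1-r))\ge c_0\,\eps\,r^{-\gamma}.
\end{align*}
Multiply \eqref{vel} by $L^\alpha$ and use $L^{1+\alpha}=\ell$,
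$L^\alpha L'=\beta\ell'$. The result contradicts \eqref{ode}.
\end{proof}

\begin{lemma}[Removal of the defect]\label{lem:rem}
There is $N=N(\alpha)$ such that every solution with
$u(\cdot,t_0)\in P_\sigma(\eps_0,\ell_0)$, $0\le\eps_0\le2y_\alpha$, satisfies:
\begin{itemize}
\item[(a)] $u(\cdot,t_0+s)\in
P_\sigma\big(\eps_0\ell_0^\beta(\ell_0+s)^{-\beta},\ell_0+s\big)$ for $s\ge0$;
\item[(b)] $u(\cdot,t_0+s)\in P_\sigma(0,\ell_0+s+\sigma N\eps_0\ell_0)$ for
$s\ge\ell_0$, provided $N\eps_0\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $\eps_0>0$, the other case being a limit. In (a), the first three
terms of \eqref{ode} add up to zero, so Proposition \ref{pr:two} applies.

For (b), scale so that $\ell_0=1$. Put $m=1+1/\gamma$ and, for $0\le s<1$,
\[
\ell=1+(1+\sigma N\eps_0)s,\qquad\eps=\eps_0(1-s)^m,\qquad h=(1-s)^{m-1}.
\]
Then $-\ell\eps'<3m\eps_0h$, and the third term of \eqref{ode} equals
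$\beta N\eps_0d$. So \eqref{ode} holds if $\beta Nd\ge3mh$. Otherwise
$d+\eps\le(3m/\beta+1)h/N$. Since $h^\gamma=1-s$, the last term of \eqref{ode}
is then at least $c_0\eps_0h\,N^\gamma(3m/\beta+1)^{-\gamma}$, which exceeds
$3m\eps_0h$ for large $N$. Letting $s\to1$ proves (b) for $s=1$, and (a) extends
it to $s>1$.
\end{proof}

Fix a smooth even function $\zeta$, nonincreasing in $|x|$, equal to $1$ on
$[-1,1]$ and to $0$ outside $[-2,2]$. For $r>0$, we denote by $u^r$ the solution
with datum
\begin{equation}\label{trunc}
u_0^r(x)=H(x)+\zeta(x/r)\,(u_0(x)-H(x)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:grad}]
By (B), we may assume $\inf u_0=0$ and $\sup u_0=1$. Each $u_0^r$ is a front,
and every front belongs to $P_-(2y_\alpha,\ell_0)$ for all $\ell_0>0$. Lemma
\ref{lem:rem}(a) with $\ell_0\to0$ gives $u^r(\cdot,t)\in P_-(0,t)$. By (A), the
solutions $u^r$, $r\ge1$, are equicontinuous and converge locally uniformly to
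$u$ as $r\to\infty$. Hence $w=\Phi^{-1}(u(\cdot,t))$ satisfies
$w(x_1)-w(x_2)\le t^{-\beta}(x_1-x_2)$ for $x_2\le x_1$. (This is trivial for
the pairs excluded in \eqref{P}.) Apply the same result to $u(-x,t)$.
\end{proof}

\section{Annihilation in finite time}\label{s4}

The \emph{position function} of a nondecreasing front $f$ is
$X(y)=\inf\{x:f(x)\ge\Phi(y)\}$, $y\in J$, where $X(-y_\alpha)$ is understood as
a limit. That of $U(\cdot-a,t)$ is $a+t^\beta y$. For two such fronts,
$f\le\tilde f(\cdot+a)$ is equivalent to $X\ge\tilde X-a$. Also,
\begin{equation}\label{L1}
\|f-\tilde f\|_1=\int_J|X-\tilde X|\dd\Phi,\qquad
\int_\R(H-f)\dd x=\int_JX\dd\Phi.
\end{equation}
We call the last quantity the \emph{centre} of $f$.

Let $\FF(t,S)$ be the set of nondecreasing fronts whose position function is
Lipschitz and satisfies
\[
(t-S)_+^\beta\le X'\le(t+S)^\beta.
\]
If $f\in\FF(t,S)$ has centre $a$ and $S\le t/2$, then
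\begin{equation}\label{close}
|X(y)-a-t^\beta y|\le CSt^{\beta-1},\qquad
\|f-U(\cdot-a,t)\|_\infty\le CS/t.
\end{equation}
Moreover, for $S<t$,
\begin{equation}\label{incl}
P_+(0,t+S)\cap P_-(0,t-S)\subset\FF(t,S).
\end{equation}
Indeed, if $x_1<x_2$ and $f(x_1)>f(x_2)$, then $f(x_1)>0$ and $f(x_2)<1$, which
contradicts \eqref{P} with $\sigma=1$, $\eps=0$. So $f$ is nondecreasing, and
the two conditions bound the slope of $w$ on the interval $\{0<f<1\}$.

\begin{lemma}[From positions to slopes]\label{lem:slope}
There is $\eps_1=\eps_1(\alpha)>0$ with the following property. Let
$f\in\FF(\tau,S)$ with $S\le\tau/2$. Let a solution satisfy
$f(\cdot-a)\le u(\cdot,t_0)\le f(\cdot+a)$ with $0\le a\le\eps_1\tau^\beta$. Then
\[
u(\cdot,t_0+s)\in\FF(\tau+s,\,S+Ca\tau^{1-\beta})\quad\mbox{for }s\ge2\tau.
\]
If $a=0$, this holds for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $X$ be the position function of $f$, let $L_\pm=(\tau\pm S)^\beta$, and put
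$w_i=\Phi^{-1}(u(x_i,t_0))$. If $u(x_1,t_0)>0$ and $u(x_2,t_0)<1$, then
$x_1+a\ge X(w_1)$ and $x_2-a\le X(w_2)$. Therefore
\[
x_2-x_1\le2a+
\begin{cases}L_+(w_2-w_1)&\mbox{if }w_2\ge w_1,\\
L_-(w_2-w_1)&\mbox{if }w_2\le w_1.\end{cases}
\]
It follows that $u(\cdot,t_0)\in P_\sigma(2a/L_-,\tau+\sigma S)$ for both signs.
For $\sigma=1$, use $(x_2-x_1)/L_+\le(x_2-x_1)/L_-$ in the second case. For
$\sigma=-1$, the first case is trivial. Since $2a/L_-\le4\eps_1$, we conclude by
Lemma \ref{lem:rem} and \eqref{incl}.
\end{proof}

\begin{proposition}[Eventual monotonicity]\label{pr:mono}
Let $u_0=H$ for $|x|\ge A$, and $|u_0-H|\le M$. There is $T_0=T_0(\alpha,M)\ge1$
such that, for $t\ge T_0A^{1+\alpha}$,
\[
u(\cdot,t)\in\FF(t,T_0A^{1+\alpha}/2)\quad\mbox{and}\quad
|X(y,t)-t^\beta y|\le T_0A.
\]
\end{proposition}

\begin{proof}
By scaling, $A=1$. By \eqref{speed}, $u=H$ for $|x|\ge Bt^\beta$ and $t\ge1$,
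where $B=B(\alpha,M)$.

\step{Step 1: The solution becomes a front.}
Put $B'=B+2y_\alpha+1$ and $\mu=\min\{1,c_\alpha(2B')^{-\alpha}/\alpha\}$. Choose
$m\in(0,1]$ with $y_\alpha m^\beta\le\mu/2$. By (D) applied to $u-1$, there is
$t_1=t_1(\alpha,M)\ge1$ with $u(\cdot,t_1)\le1+m$. For $t\ge t_1$, define
\[
\rho(t)=(B+y_\alpha+\mu)t_1^\beta-\mu t^\beta,\qquad
v_\pm(x,t)=1+mU(\rho(t)\pm x,mt).
\]
Both functions lie above $u$ at time $t_1$. They are locally constant outside
$|x|\le B't^\beta$, and $v_\pm-u\ge1$ on $(-\infty,-Bt^\beta]$. So, for
$|x|\le B't^\beta$,
\[
\int_\R(v_\pm-u)_+K(z-x)\dd z\ge\int_{2B't^\beta}^\infty K(z)\dd z
\ge\mu t^{-\alpha\beta}\ge|\rho'(t)|.
\]
Lemma \ref{lem:slide} gives $u\le v_\pm$. Hence $u\le1$ for
$|x|\ge\rho(t)+\mu t^\beta/2$, and this threshold is negative from some time
$t_2=t_2(\alpha,M)$ on. The same argument applies to $1-u(-x,t)$. Thus
$u(\cdot,t_2)$ is a front.

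\step{Step 2: The front becomes monotone.}
With $a=Bt_2^\beta$, (C) gives
\[
U(x-a,\tau)\le u(x,t_2+\tau)\le U(x+a,\tau)\quad\mbox{for all }\tau>0.
\]
Choose $\tau$ by $a=\eps_1\tau^\beta$, and apply Lemma \ref{lem:slope} with
$f=U(\cdot,\tau)$ and $S=0$. For $t\ge t_2+3\tau$ we get
$u(\cdot,t)\in\FF(t-t_2,C)\subset\FF(t,C+t_2)$. The last display also gives
$|X(y,t)-(t-t_2)^\beta y|\le a$. The proposition follows.
\end{proof}

The next estimate is linear in the size of the perturbation. This is what will
allow us to sum over scales.

\begin{proposition}[Stability of slopes]\label{pr:stab}
There is $\eps_2=\eps_2(\alpha)>0$ with the following property. Let $u,v$ be
solutions with $v(\cdot,t)\in\FF(t,S)$ for $t\ge\tau$, where $S\le\tau/2$.
Assume that
\[
v(x-\eps_2\tau^\beta,\tau)\le u(x,\tau)\le v(x+\eps_2\tau^\beta,\tau),\qquad
\sup_{\tau\le t\le2\tau}\|u(\cdot,t)-v(\cdot,t)\|_1\le\eta.
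\]
Then $u(\cdot,t)\in\FF(t,S+C\eta\tau^{1-\beta})$ for $t\ge6\tau$, and the
position functions of $u$ and $v$ differ by at most $C\eta$ at these times.
\end{proposition}

\begin{proof}
Scale so that $\tau=1$, and assume $\eta>0$. We claim that
\begin{equation}\label{trap}
v(x-a_1,t)\le u(x,t)\le v(x+a_1,t)\quad\mbox{for }t\ge2,\qquad
a_1=\min\{\eps_2,N_1\eta\},
\end{equation}
with $N_1=N_1(\alpha)$. If $\eps_2\le\eps_1$, the proposition then follows from
Lemma \ref{lem:slope} with $f=v(\cdot,2)$. By comparison and symmetry, we need
only prove the upper bound in \eqref{trap}, and only when $N_1\eta<\eps_2$.

Let $t\in[1,2]$ and $0<a\le r\le1$, and suppose that $v(\cdot,t)$ is not
constant near $x+a$. The position function of $v$ has slope at most $3$. So
\eqref{nondeg} gives $v(x+a+r)-v(x+a-r)\ge c_1r^{1+\gamma}$, and
\begin{align*}
\int_\R(v(z+a)-u(z))_+K(z-x)\dd z
&\ge K(2r)\Big(\int_{x-2r}^{x+2r}(v(z+a)-v(z))\dd z-\eta\Big)\\
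&\ge K(2r)\,(c_1ar^{1+\gamma}-\eta).
\end{align*}
Take $r=r(a)=a+(2\eta/(c_1a))^{1/(1+\gamma)}$. For small $\eps_2$ and large
$N_1$, we have $r\le1$ when $N_1\eta\le a\le\eps_2$. The integral is then at
least $c_2ar^{-\gamma}$. The solution of $a'=-c_2a\,r(a)^{-\gamma}$,
$a(1)=\eps_2$, reaches $N_1\eta$ after the time
\[
\int_{N_1\eta}^{\eps_2}\frac{r(a)^\gamma}{c_2a}\dd a
\le C\big(\eps_2^\gamma+N_1^{-\gamma/(1+\gamma)}\big),
\]
which we can make less than $1$. Apply Lemma \ref{lem:slide} up to that time,
and the comparison principle afterwards.
\end{proof}

\section{Equation for the level sets}\label{s5}

For a function $f$ on $J$, we write $\Delta f=f(y)-f(y')$. Double integrals are
taken over $y>y'$ in $J$.

\begin{lemma}[Weak form]\label{lem:weak}
Let $u(\cdot,t_1)$ be a nondecreasing front, and let $f$ be Lipschitz on $J$.
Then $\int_JXf\dd\Phi$ is continuous for $t\ge t_1$ and locally Lipschitz for
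$t>t_1$, with
\begin{equation}\label{weak}
\frac{\rm d}{{\rm d}t}\int_JXf\dd\Phi
=\frac{c_\alpha}\alpha\iint\frac{\Delta f}{(\Delta X)^\alpha}
\dd\Phi(y)\dd\Phi(y').
\end{equation}
In particular, the centre of $u(\cdot,t)$ is constant for $t\ge t_1$.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{L1}. Theorem \ref{th:grad} gives
$\Delta X\ge(t-t_1)^\beta\Delta y$, so the integrand is
$O((\Delta y)^{1-\alpha})$, which is integrable. By dominated convergence, we may
assume that $f$ is constant near each end of $J$. By linearity, we may then take
$f=g\circ\Phi$ with $g\ge0$ Lipschitz on $[0,1]$.

On a compact time interval in $(t_1,\infty)$, let $v$ be the sup-convolution of
$u$ in $(x,t)$, with a small parameter $\nu$. It is a semiconvex subsolution,
and it tends to $u$ uniformly as $\nu\to0$. Each $v(\cdot,t)$ is a nondecreasing
front, with a Lipschitz constant independent of $\nu$. At a point of twice
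differentiability, test $v$ with a paraboloid near that point and with smooth
upper approximations of $v$ elsewhere. This gives $v_t+v_x\Da v\le0$ almost
everywhere, with
\[
\Da v(x)=\frac{c_\alpha}\alpha\int_0^\infty(v_x(x-h)-v_x(x+h))\,h^{-\alpha}\dd h.
\]
Since $v_x$ has bounded variation in $x$, this integral converges absolutely in
$L^1_{\rm loc}({\rm d}x)$.

Multiply the inequality by $g(v)$, integrate in $x$, and symmetrize. The
position function $X^\nu$ of $v$ satisfies
$\int_JX^\nu f\dd\Phi=\int_\R(G(H)-G(v))\dd x$, where $G'=g$. So we obtain
\eqref{weak} for $X^\nu$, with the sign $\ge$. Integrate in time and let
$\nu\to0$. Dominated convergence applies because $\Delta X^\nu$ is bounded below
by a fixed multiple of $\Delta\Phi$. The inf-convolution gives the opposite
inequality.
\end{proof}

Let $p_n$, $n\ge0$, be the orthonormal polynomials of $L^2(J,{\rm d}\Phi)$, with
positive leading coefficients. They are rescaled Gegenbauer polynomials. By
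\cite[Cor.~3.15]{ABBM} (see also \cite{DKK}), the function
$(1-x^2)_+^{\alpha/2}C_n^{((1+\alpha)/2)}(x)$ is mapped by $\Da$ to
$\frac{\Gamma(n+1+\alpha)}{n!}C_n^{((1+\alpha)/2)}(x)$ on $(-1,1)$. Since
$\Da\Phi'=\beta$ inside $J$, this means that
$\Da(p_n\Phi')=\beta\binom{n+\alpha}{n}p_n$ there. Hence
\[
{\rm p.v.}\!\int_J\Delta p_n\,K(\Delta y)\dd\Phi(y')
=\Da(p_n\Phi')-p_n\Da\Phi'=\lambda_np_n,\qquad
\lambda_n=\beta\tbinom{n+\alpha}{n}-\beta.
\]
The $\lambda_n$ increase with $n$, and
\[
\lambda_0=0,\qquad\lambda_1=1-\beta,\qquad\lambda_2=1+\gamma-\beta.
\]
Put ${\rm d}\pi=K(\Delta y)\dd\Phi(y)\dd\Phi(y')$ and
$\EE(f,g)=\iint\Delta f\,\Delta g\dd\pi$. The principal value above converges
boundedly, as $\Phi'\in C^\gamma$. Therefore
$\EE(p_n,g)=\lambda_n\int_Jp_ng\dd\Phi$ for every $g$ of bounded variation.

In the setting of Lemma \ref{lem:weak}, define
\[
z_n(t)=\int_J(X-t^\beta y)\,p_n\dd\Phi,\qquad
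q=\frac{\Delta X}{t^\beta\Delta y}-1,\qquad
Q(q)=(1+q)^{-\alpha}-1+\alpha q\ge0.
\]
Insert $(\Delta X)^{-\alpha}=(t^\beta\Delta y)^{-\alpha}(1-\alpha q+Q)$ into
\eqref{weak} with $f=p_n$. The first term cancels the derivative of
$t^\beta\int_Jyp_n\dd\Phi$, and we are left with
\begin{equation}\label{modes}
z_n'+\frac{\lambda_n}t\,z_n
=\frac{t^{\beta-1}}\alpha\iint\Delta p_n\,\Delta y\,Q(q)\dd\pi.
\end{equation}

\section{Rates of convergence and their optimality}\label{s6}

\begin{proof}[Proof of Theorem \ref{th:rate}]
\emph{Step 1: Truncated data.}
The datum $u_0^r$ in \eqref{trunc} equals $H$ for $|x|\ge2r$, and
$|u_0^r-H|\le M$. By (A),
\begin{equation}\label{cut}
\|u-u^r\|_\infty\le\delta(r),\qquad
\|u^{r'}-u^r\|_\infty\le\delta(r)\quad\mbox{for }r'\ge r.
\end{equation}
Put $\tau(r)=T_1r^{1+\alpha}$, where $T_1=T_1(\alpha,M)\ge8T_0$ is large. By
Proposition \ref{pr:mono} and Lemma \ref{lem:weak}, $u^r(\cdot,t)$ is a
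nondecreasing front for $t\ge\tau(r)$, with a constant centre $a(r)$. Let $S(r)$
be the least $S$ such that $u^r(\cdot,t)\in\FF(t,S)$ for all $t\ge6\tau(r)$.
Proposition \ref{pr:mono} gives
\begin{equation}\label{crude}
S(r)\le\tau(r)/2,\qquad|a(r)|\le Cr.
\end{equation}

\step{Step 2: Summation over scales.}
Let $r\le r'\le6r$. By \eqref{speed} and \eqref{cut},
$\|u^{r'}-u^r\|_1\le Cr\delta(r)$ at all times $t\le2\tau(6r)$. Hence
\begin{equation}\label{da}
|a(r')-a(r)|\le Cr\delta(r).
\end{equation}
Now apply Proposition \ref{pr:stab} to $u^{6r}$ and $v=u^r$, with
$\tau=\tau(6r)\ge6\tau(r)$. Their position functions differ by at most
$14T_0r$, which is less than $\eps_2\tau^\beta$ if $T_1$ is large. We obtain
\[
S(6r)\le S(r)+Cr^{1+\alpha}\delta(r).
\]
Sum these inequalities over the scales $6^{-j}r$, $j\ge1$. By \eqref{crude}, $S$
and $a$ tend to $0$ with $r$. Since $\delta$ is nonincreasing, it follows that
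\begin{equation}\label{sum}
S(r)\le C\int_0^r\rho^\alpha\delta(\rho)\dd\rho,\qquad
|a(r)|\le C\int_0^r\delta(\rho)\dd\rho.
\end{equation}

\step{Step 3: Conclusion.}
Given $t>0$, choose $r$ by $6\tau(r)=t$. Then $r=cR\le R$. By \eqref{cut},
\eqref{close} and \eqref{sum},
\[
\|u(\cdot,t)-U(\cdot-a(r),t)\|_\infty\le\delta(r)+\frac{CS(r)}t
\le\frac Ct\int_0^R\rho^\alpha\delta(\rho)\dd\rho.
\]
This is \eqref{r2}. Translating $U(\cdot,t)$ by $a$ changes it by at most
$C|a|/R$, and $\rho^\alpha/t=(\rho/R)^\alpha/R$. So \eqref{r1} follows from
\eqref{sum}.

If $\delta$ is integrable, then by \eqref{da} the centre $a(r)$ has a limit
$x_*$ as $r\to\infty$, and
\begin{equation}\label{tail}
|a(r)-x_*|\le C\int_{r/6}^\infty\delta(\rho)\dd\rho.
\end{equation}
This gives \eqref{r3}. If $u_0$ is nondecreasing, so is $u_0^r$. Then
$a(r)=\int_\R(H-u_0^r)\dd x$ by Lemma \ref{lem:weak}, and we let $r\to\infty$.
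\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
Fix $t>0$ and $R=t^\beta$.

\step{Case 1: $u_0(0)=1$.}
Here $\delta(r)=u_0(-r)$ and $u\ge u^R$. Conservation of the centre gives
\[
\int_\R(u^R-U)(x,t)\dd x=\int_\R(u_0^R-H)\dd x\ge\int_0^R\delta(r)\dd r.
\]
The first integrand vanishes for $|x|\ge CR$, by \eqref{speed}. Hence
$\sup(u-U)(\cdot,t)\ge cR^{-1}\int_0^R\delta$.

\step{Case 2: $u_0(0)=1/2$.}
Here $\delta(r)=\max\{u_0(-r),1-u_0(r)\}\le1/2$. Let $r=6y_\alpha R$ and
$v=u^r$. Take $0<s\le t$ and $\rho=6y_\alpha s^\beta$. By symmetry, we may assume
that $\delta(\rho)=1-u_0(\rho)$. Both $u_0$ and $u_0^r$ lie between $H/2$ and
$1-\delta(\rho)+\delta(\rho)H(\cdot-\rho)$. By (C), at time $s$,
\begin{equation}\label{two}
u,v\ge\tfrac12\ \mbox{ for }x\ge y_\alpha s^\beta,\qquad
u,v\le1-\delta(\rho)\ \mbox{ for }x\le5y_\alpha s^\beta.
\end{equation}
So, if $\Phi(y)>1-\delta(\rho)$ and $\Phi(y')<1/4$, the position function of $v$
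satisfies $\Delta X\ge4y_\alpha s^\beta$. For these pairs $q\ge1$,
$Q(q)\ge Q(1)>0$ and $\Delta y\ge c$. For $n=1$ the integrand in \eqref{modes}
is nonnegative, and therefore
\[
(s^{1-\beta}z_1)'\ge c\,\delta(6y_\alpha s^\beta).
\]
Since $z_1$ is bounded near $s=0$ and $\delta$ is nonincreasing, integration
gives
\begin{equation}\label{z1}
\frac{z_1(t)}R\ge\frac ct\int_0^R\rho^\alpha\delta(\rho)\dd\rho.
\end{equation}

Let $a\in\R$ and $E=\|u(\cdot,t)-U(\cdot-a,t)\|_\infty$. We use \eqref{two} with
$s=t$, together with the symmetric bound $u\le1/2$ for $x\le-y_\alpha R$. If
$|a|\ge2y_\alpha R$, then $E\ge1/2$ and there is nothing to prove. Otherwise,
evaluating at $x=\pm5y_\alpha R$ shows that $E\ge\delta(r)$. By \eqref{cut},
$|v(\cdot,t)-U(\cdot-a,t)|\le2E$, and this difference vanishes for $|x|\ge CR$.
As $p_1$ is orthogonal to constants, \eqref{L1} gives $z_1(t)\le CRE$. We
conclude by \eqref{z1}.
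\end{proof}

\section{Fine asymptotics and convergence of densities}\label{s7}

We begin with an observation. Let $f$ be a nondecreasing front with continuous
position function, and let $w=\Phi^{-1}(f)$. Suppose that
$|X(y)-a-Ly|\le\omega L$ on $J$. Then, for each $x$, we have
$\Phi'(w(x))=\Phi'((x-a)/L+h)$ with some $|h|\le\omega$. Since $\Phi''\in L^1$
and $\Phi'\in C^\gamma$, the function $D=\Phi'(w)-\Phi'((\cdot-a)/L)$ satisfies
\begin{equation}\label{dens}
\|D\|_1\le C\omega L,\qquad\|D\|_\infty\le C\omega^\gamma.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:fine}]
By scaling, $A=1$. For $t\ge T_0$, Proposition \ref{pr:mono} gives monotonicity
and the bounds $|X-t^\beta y|\le C$, $|q|\le C/t$ and $Q(q)\le Ct^{-2}$. By
Lemma \ref{lem:weak}, $z_0$ is a constant, which we call $x_*$.

\step{Step 1: The time shift.}
By \eqref{modes}, $(t^{1-\beta}z_1)'=O(t^{-2})$. So there is $t_*$, with
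$|t_*|\le C$, such that
\[
z_1(t)p_1(y)=\beta t_*t^{\beta-1}y+O(t^{\beta-2})
=\big((t+t_*)^\beta-t^\beta\big)y+O(t^{\beta-2}).
\]

\step{Step 2: The higher modes.}
For $N\ge2$, put $f=\sum_{n=2}^Nz_np_n$ and $Y=\sum_{n=2}^Nz_n^2$. Then
$\EE(f,f)=\sum\lambda_nz_n^2\ge\lambda_2Y$. Let $\theta=1-\gamma>0$. By
\eqref{modes} and the Cauchy--Schwarz and Young inequalities,
\[
\tfrac12Y'\le-\frac{\EE(f,f)}t+Ct^{\beta-3}\EE(f,f)^{1/2}
\le-(1-t^{-\theta})\frac{\lambda_2Y}t+Ct^{2\beta-5+\theta}.
\]
Hence $\tilde Y=t^{2\lambda_2}Y$ satisfies
$\tilde Y'\le Ct^{-1-\theta}(\tilde Y+1)$, and it is bounded uniformly in $N$.
Since $\beta-2<-\lambda_2$, Parseval's identity and Step 1 give, for large $t$,
\[
\|X-x_*-(t+t_*)^\beta y\|_{L^2({\rm d}\Phi)}\le Ct^{-\lambda_2}.
\]
By \eqref{L1}, $\|u(\cdot,t)-V(\cdot,t)\|_1\le Ct^{-\lambda_2}$.

\step{Step 3: Uniform estimates.}
Apply Proposition \ref{pr:stab} to $u(x,t-t_*)$ and $v=U(x-x_*,t)$, with $S=0$
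and $\eta=C\tau^{-\lambda_2}$. Their position functions stay within a distance
$C$, so the hypotheses hold for large $\tau$. Taking $6\tau=t+t_*$, we get
\[
|X-x_*-(t+t_*)^\beta y|\le Ct^{\beta-1-\gamma},\qquad
u(\cdot,t)\in\FF(t+t_*,Ct^{-\gamma}).
\]
This is \eqref{f1}, and it implies the bound on $\|u-V\|_\infty$. On
$\{0<u<1\}$ we have $u_x=\Phi'(w)/X_y(w,t)$ almost everywhere, with
$X_y=(t+t_*)^\beta(1+O(\omega))$. So the rest of \eqref{f2} follows from
\eqref{dens}.

\step{Step 4: Optimality.}
Start at time $1$ from the front with $X=y+\eta p_2(y)$, where $\eta>0$ is
small. The shift of the initial time does not affect \eqref{f3}. By Lemma
\ref{lem:slope} with $a=0$, we have $u(\cdot,t)\in\FF(t,C\eta)$ for all $t\ge1$.
So $Q\le C\eta^2t^{-2}$, and \eqref{modes} gives
$|(t^{\lambda_2}z_2)'|\le C\eta^2t^{\gamma-2}$. As $z_2(1)=\eta$ and $\gamma<1$,
it follows that $z_2(t)\ge\frac12\eta t^{-\lambda_2}$ for small $\eta$.

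Let $E=\|u(\cdot,t)-U(\cdot-a,s)\|_\infty$. If $E\le1/4$, then
$|a|+s^\beta\le Ct^\beta$ by \eqref{speed}, so the difference vanishes for
$|x|\ge Ct^\beta$. Since $p_2$ is orthogonal to affine functions, \eqref{L1}
gives $z_2(t)\le Ct^\beta E$. This proves \eqref{f3}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $t$ be large, and take $r=cR$ as in Step 3 of the proof of Theorem
\ref{th:rate}. Put $v=u^r$ and $\eta=\delta(r)$, and let
$\Psi=\Phi'\circ\Phi^{-1}$. Theorem \ref{th:grad} gives
$0\le u_x\le\Psi(u)/R$, and \eqref{Phi} gives
$|(\log\Psi)'(h)|\le C/\min\{h,1-h\}$. Since $|u-v|\le\eta$, on the set
$\{2\eta<u<1-2\eta\}$ we have
\[
u_x-\frac{\Psi(v)}R\le u_x\Big(1-\frac{\Psi(v)}{\Psi(u)}\Big)
\le\frac{C\eta\,u_x}{\min\{u,1-u\}}.
\]
The rest of the line carries $u_x$-mass at most $4\eta$. Hence
\[
\int_\R(u_x-\Psi(v)/R)_+\dd x\le C\eta\log(2/\eta),
\]
where the right-hand side is $0$ if $\eta=0$. By \eqref{close} and \eqref{dens},
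$\|\Psi(v)/R-U_x(\cdot-a(r),t)\|_1\le CS(r)/t$. Both $u_x$ and $U_x$ have
integral $1$, and therefore
\[
\|u_x(\cdot,t)-U_x(\cdot-a(r),t)\|_1\le C\eta\log(2/\eta)+CS(r)/t.
\]
Translating $U_x(\cdot,t)$ by $a$ changes it by at most $C|a|/R$ in $L^1$. Both
assertions now follow from \eqref{sum} and \eqref{tail}, since
$\eta=O(R^{-k})$.
\end{proof}

\end{document}
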